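\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: \textit{#2}\smallskip}

\allowdisplaybreaks

\begin{document}

\title[Dual ground states at the Stein--Tomas endpoint]{Dual ground states for the periodic nonlinear Helmholtz equation at the Stein--Tomas endpoint}
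\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Helmholtz equation
\[
 -\Delta u-\lambda u=Q(x)|u|^{p-2}u
\]
on $\R^N$ with periodic $Q\ge 0$ at the endpoint $p=\frac{2(N+1)}{N-1}$, which the existence theorem of Ev\'equoz and Weth leaves out. If $N\ge4$ and $\lambda\notin\pi^2\Q$, we show that every nonconstant $Q$ admits a dual ground state. For the cubic equation in $\R^3$ the same holds for all $\lambda$ above an explicit threshold and outside a discrete set. The proof compares energy levels. Compactness can only be lost through a long beam, and Bragg reflection pushes the ground state level strictly below the energy of every such beam.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the nonlinear Helmholtz equation
\begin{equation}\label{eq_nlh}
 -\Delta u-\lambda u=Q(x)|u|^{p-2}u\qquad\text{on }\R^N
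\end{equation}
with $\lambda>0$, a nonnegative periodic coefficient $Q$ and $p=\frac{2(N+1)}{N-1}$. This exponent is the endpoint of the Stein--Tomas Theorem, and for $N=3$ it gives the cubic Kerr nonlinearity of optics. We look for standing waves, that is, for nontrivial real-valued solutions of
\begin{equation}\label{eq_int}
 u=R\big(Q|u|^{p-2}u\big),\qquad u\in L^p(\R^N),
\end{equation}
where $R$ is the real part of the resolvent $(-\Delta-\lambda-i0)^{-1}$. The question is whether the least energy level of this problem is attained.

\medskip

The variational theory of \eqref{eq_int} is due to Ev\'equoz and Weth \cite{EW}. It rests on the estimate of Kenig, Ruiz and Sogge \cite{KRS}, by which $R$ maps $L^{p'}(\R^N)$ to $L^p(\R^N)$ for $\frac{2(N+1)}{N-1}\le p\le\frac{2N}{N-2}$. If $Q$ vanishes at infinity, Theorem~1.2 in \cite{EW} yields solutions also at the lower endpoint. For periodic $Q$, Theorem~1.1 in \cite{EW} requires both inequalities to be strict. The same restriction appears in the multiplicity results of Ev\'equoz \cite{E}, in the work of Mandel and Scheider on systems \cite{MS}, and in the recent paper \cite{M25} by Mandel on Maxwell's equations, where the periodic problem is solved for $4<p<6$. The upper endpoint was treated by Ev\'equoz and Ye\c{s}il \cite{EY}. Smaller exponents become accessible under rotational symmetries, see \cite{WY} and Remark~3 in \cite{MS}. Fixed point arguments \cite{G,M19} produce small solutions of \eqref{eq_nlh}, but these do not satisfy \eqref{eq_int}, for which $0$ is an isolated solution.

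As far as we know, the periodic problem at the lower endpoint has remained open. The difficulty is that the Nonvanishing Theorem, Theorem~3.1 in \cite{EW}, is false there. As in Knapp's example, a sequence may spread over tubes of width $\eps^{-1}$ and length $\eps^{-2}$, $\eps\to0$, without losing energy. We call such a sequence a beam.

\medskip

Our exclusion of beams resembles the way in which Mandel and Scheider \cite{MS} exclude semitrivial ground states of a Helmholtz system. They express the dual energy of coupled waves by a Legendre transform, write the ground state level as the infimum of a homogeneous quotient, and lower this quotient by a small second wave. Here the beam takes the place of the semitrivial state, and the second wave is the reflection of the beam by the lattice.

Our standing assumptions are
\begin{equation}\label{eq_ass}
\begin{gathered}
 N\ge3,\qquad \lambda>0,\qquad p=\frac{2(N+1)}{N-1},\\
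 Q\in L^\infty(\R^N)\text{ is $\Z^N$-periodic with }Q\ge0,\ Q\not\equiv0 .
\end{gathered}
\end{equation}
On real-valued functions $v\in L^{p'}(\R^N)$ we consider the dual functional and its mountain pass level,
\[
 J(v):=\frac1{p'}\int_{\R^N}|v|^{p'}\dd x-\frac12\int_{\R^N}Q^{\frac1p}v\,R\big(Q^{\frac1p}v\big)\dd x,
 \qquad c:=\inf_{v\ne0}\,\sup_{s>0}J(sv).
\]
Critical points of $J$ correspond to solutions of \eqref{eq_int} through $u=R(Q^{1/p}v)$ and $v=Q^{1/p'}|u|^{p-2}u$. Every nontrivial critical point satisfies $J(v)\ge c>0$, and it is called a dual ground state if $J(v)=c$. We write
\[
 Q(x)=\sum_{k\in2\pi\Z^N}q_ke^{ik\cdot x},\qquad \Sigma:=\{k\neq0:\ q_k\ne0\}.
\]

\begin{thm}[Existence Theorem]\label{thm_main}
Assume \eqref{eq_ass}, let $Q$ be nonconstant, and suppose that
\begin{itemize}
\item[(a)] $N\ge4$ and $\lambda\notin\pi^2\Q$, or
\item[(b)] $N=3$, $\lambda>\frac1{16}\min_{k\in\Sigma}|k|^2$ and $\lambda\notin\frac{\pi^2}{4}\N$.
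\end{itemize}
Then $J$ has a dual ground state $v$. The function $u=R(Q^{1/p}v)$ is a nontrivial strong solution of \eqref{eq_nlh} and lies in $W^{2,q}(\R^N)\cap C^{1,\alpha}(\R^N)$ whenever $p\le q<\infty$ and $0<\alpha<1$.
\end{thm}

No smoothness or symmetry of $Q$ is needed, and its oscillation may be arbitrarily small. In case (a), the theorem of Ev\'equoz and Weth thus extends to the endpoint for all coefficients:

\begin{cor}\label{cor}
Assume \eqref{eq_ass} with $N\ge4$ and $\lambda\notin\pi^2\Q$, for instance $\lambda=1$. Then \eqref{eq_int} has a nontrivial solution.
\end{cor}

Theorem~\ref{thm_main} follows from two statements about the energy of beams. For complex-valued $g\in L^{p'}(\R^N)$, this energy is
\[
 J_\infty(g):=\int_{\R^N}h(g)\dd z-\int_{\R^N}\overline g\,Pg\dd z .
\]
Here $P$ is the multiplier with symbol $\pv\,(2\sqrt\lambda\,\tau+|\eta|^2)^{-1}$, $(\eta,\tau)\in\R^{N-1}\times\R$, and $h$ is the Legendre transform of the averaged nonlinearity, see Proposition~\ref{prop_leg}.

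\begin{thm}\label{thm_alt}
Assume \eqref{eq_ass} and
\begin{equation}\label{eq_NB}
 |k|\neq l\sqrt\lambda\qquad\text{for all $k\in\Sigma$ and all even $l\ge2$},
\end{equation}
where for $N=3$ only $l\in\{2,4\}$ is required. Then $J$ has a dual ground state, or $J_\infty$ has a nontrivial critical point $g$ with $J_\infty(g)\le c$.
\end{thm}

\begin{thm}\label{thm_strict}
Assume \eqref{eq_ass} and
\begin{equation}\label{eq_Bragg}
 (m-1)\sqrt\lambda<|k|<(m+1)\sqrt\lambda\qquad\text{for some $k\in\Sigma$ and some odd $m\ge1$},
\end{equation}
with $m\in\{1,3\}$ if $N=3$. Then $c<J_\infty(g)$ for every nontrivial critical point $g$ of $J_\infty$.
\end{thm}

A beam with wave vector $\xi$, $|\xi|=\sqrt\lambda$, generates waves with wave vectors $k+m\xi$. Condition \eqref{eq_Bragg} says that, for a suitable direction $\xi$, one of them has length $\sqrt\lambda$ and is transversal to the beam. Condition \eqref{eq_NB} rules out such resonances along the axis of the beam.

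\begin{rmk}
We do not decide whether $c$ is attained for constant $Q$, at frequencies violating \eqref{eq_NB}, or for $N=3$ below the threshold in \textup{(b)}. This threshold equals $\pi^2/4$ if $q_k\ne0$ for some $k$ with $|k|=2\pi$. It occurs because a cubic nonlinearity generates no harmonics beyond the third.
\end{rmk}

We close by comparing our results with the problem of maximizers for the Stein--Tomas inequality. There, Christ and Shao \cite{CS} discovered that concentration takes place at pairs of antipodal points. Frank, Lieb and Sabin \cite{FLS} reduced existence to a strict inequality between two levels, in the spirit of Brezis and Nirenberg \cite{BN}. Theorem~\ref{thm_alt} is an analogue of their result for the indefinite operator $R$, and it relies on their refined Stein--Tomas inequality. They verify the strict inequality with Gaussian test functions, which presupposes that Gaussians are optimal in the limit problem. Our limit problem is the mass-critical Schr\"odinger equation with opposite scattering states at $t=\pm\infty$. Some of its solutions were constructed by Carles \cite{C}, but we do not know which solution has least energy. Theorem~\ref{thm_strict} does not need this information. For any profile, Bragg reflection gains almost the order $\eps$, whereas the paraxial approximation costs $O(\eps^{1+\beta})$ for some $\beta>0$.

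\section{Beams, the Legendre transform and the limit problem}

A rescaling turns $J$ and $J_\infty$ into the same positive multiple of the corresponding functionals with $\lambda=1$. We therefore take $\lambda=1$ from now on, and the coefficients $q_k$ are indexed by a dilate $\Lambda$ of $2\pi\Z^N$. We put $d:=N-1$, $\cN(w):=|w|^{p-2}w$ and $\langle f,g\rangle:=\int f\overline g$, and we use the unitary Fourier transform. Throughout, $\chi\in C_c^\infty((-2,2))$ is even with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Maximizing along rays as in Section~4 of \cite{MS}, we find
\begin{equation}\label{eq_S}
 c=\frac{p-2}{2p}\,S^{-\frac p{p-2}},\qquad
 S:=\sup_{v\ne0}\frac{\langle Q^{1/p}v,R(Q^{1/p}v)\rangle}{\|v\|_{p'}^2}.
\end{equation}
Here $S>0$ because the kernel of $R$ is positive near the origin.

We shall use the Stein--Tomas inequality \cite{St}
\begin{equation}\label{eq_ST}
 \|\hat f\|_{L^2(\Sph)}\le C\|f\|_{p'} .
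\end{equation}
By Theorem~2.3 in \cite{KRS}, the multipliers $\re\,(|\xi|^2-1-i\varsigma)^{-1}$, $\varsigma>0$, are uniformly bounded from $L^{p'}$ to $L^p$. They converge weakly to $R$ as $\varsigma\to0$, and all principal values below are understood through this regularization.

\medskip

For $0<\eps\le1$ we introduce the variables $z=(y,t)=T_\eps x:=(\eps x',\eps^2x_N)$, with Fourier variables $\zeta=(\eta,\tau)$. The maps $w\mapsto\eps^{d/2}w\circ T_\eps$ and $g\mapsto\eps^{d/2+2}g\circ T_\eps$ are isometries of $L^p$ and $L^{p'}$, respectively. We have
\begin{equation}\label{eq_scale}
 R\big(\eps^{\frac d2+2}e^{ix_N}g\circ T_\eps\big)=\eps^{\frac d2}e^{ix_N}(P_\eps g)\circ T_\eps,
\end{equation}
where $P_\eps$ has the symbol $\pv\,(2\tau+|\eta|^2+\eps^2\tau^2)^{-1}$. In particular, $P_\eps:L^{p'}\to L^p$ has the same norm as $R$. The operator $P=P_0$ is given by
\[
 Pg(t)=\frac i4\int_\R\sgn(t-s)\,e^{\frac i2(t-s)\Delta_y}g(s)\dd s .
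\]
By the dispersive and Strichartz estimates, see Chapter~2 of \cite{Caz},
\begin{equation}\label{eq_Str}
 \|e^{is\Delta_y}\|_{L^{p'}(\R^d)\to L^p(\R^d)}\le C|s|^{-\frac2p},\qquad
 \|Pg\|_p+\|Pg\|_{L^\infty_tL^2_y}\le C\|g\|_{p'} .
\end{equation}

\medskip

A real beam has the form $2\eps^{d/2}\re(e^{ix_N}w\circ T_\eps)$. For $w\in\C$ and $\theta\in\R$ we expand
\begin{equation}\label{eq_harm}
\begin{aligned}
 \cN\big(2\re(we^{i\theta})\big)&=\sum_{m\text{ odd}}G_me^{im\theta},& G_m&:=a_m|w|^{p-1}(w/|w|)^m,\\
 \big|2\re(we^{i\theta})\big|^p&=\sum_{l\text{ even}}H_le^{il\theta},& H_l&:=(a_{l-1}+a_{l+1})|w|^{p}(w/|w|)^l .
\end{aligned}
\end{equation}
Cauchy's beta integral gives
\[
 a_m=\frac{2^p}{\pi}\int_0^{\pi/2}\cos^{p-1}\theta\,\cos m\theta\dd\theta
 =\frac{\Gamma(p)}{\Gamma(\frac{p+1+m}2)\,\Gamma(\frac{p+1-m}2)},
\]
and $|a_m|\le C|m|^{-p}$ by the reflection formula. If $N\ge4$, then $2<p<4$ and no $a_m$ vanishes. If $N=3$, then $a_m\neq0$ exactly for $|m|\le3$. We set $\mu:=q_0a_1>0$ and denote by $\E$ the mean value over $x_0$ in a period cell of $Q$ and over $\theta\in[0,2\pi]$. The averaged nonlinearity is
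\[
 F(w):=\frac1p\,\E\big[Q(x_0)|2\re(we^{i\theta})|^p\big]=\frac{2\mu}p|w|^p .
\]

\begin{prop}\label{prop_leg}
The Legendre transform of $F$ is
\[
 h(g):=\sup_{w\in\C}\big(2\re(w\overline g)-F(w)\big)=\frac2{p'}\mu^{1-p'}|g|^{p'} .
\]
Every real function $v(x_0,\theta)$ with $\E[Q^{1/p}ve^{-i\theta}]=g$ satisfies $\frac1{p'}\E|v|^{p'}\ge h(g)$. Equality holds exactly for $v=Q^{1/p'}\cN(2\re(we^{i\theta}))$, where $g=\mu\cN(w)$.
\end{prop}

\begin{proof}
The supremum is attained where $g=\mu\cN(w)$. For this $w$ let $U:=2\re(we^{i\theta})$ and take the mean value of Young's inequality $\frac1{p'}|v|^{p'}\ge Q^{1/p}vU-\frac1pQ|U|^p$.
\end{proof}

The cheapest dual variable with a given amplitude $g$ therefore contains all harmonics of $\theta$ and all Fourier modes of $Q$. It will be our test function, so the reflected wave enters at no extra cost.

The critical points of $J_\infty$ are the solutions of
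\begin{equation}\label{eq_lim}
 w=Pg,\qquad g=\mu\cN(w),
\end{equation}
and they satisfy
\begin{equation}\label{eq_limen}
 \langle g,Pg\rangle=\mu\|w\|_p^p,\qquad J_\infty(g)=\frac{p-2}{2p}\cdot2\mu\|w\|_p^p .
\end{equation}
The proofs of the next three lemmas are postponed to the appendix. For $K\ge1$ let $\chi_K(\zeta):=\chi\big(\frac{\tau}{4NK^2}\big)\prod_{j=1}^d\chi\big(\frac{\eta_j}K\big)$.

\begin{lem}[Local smoothing]\label{lem_smooth}
If $K,L\ge1$ and $8NK^2\eps^2<1$, then
\[
 \big\|\big(1-\chi_K(D)-\chi_K(D+2\eps^{-2}e_N)\big)P_\eps g\big\|_{L^2(\{|y|\le L\})}^2\le\frac{CL}K\|g\|_{p'}^2
\]
for all $g\in L^{p'}$, with $C$ depending only on $N$.
\end{lem}

\begin{lem}\label{lem_P}
If $\hat\psi\in C_c^\infty(\R^N)$, then $P_\eps\psi\to P\psi$ in $L^p$ as $\eps\to0$. Moreover, $P:L^{p'}\to L^2_\loc$ is compact.
\end{lem}

\begin{lem}\label{lem_reg}
Let $g\in L^{p'}$ and $w\in L^p$ solve \eqref{eq_lim}. Then
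\begin{itemize}
\item[(a)] $w\in W^{1,p}(\R^N)$ and $g\in W^{1,p'}(\R^N)\subset L^2(\R^N)$,
\item[(b)] $\|w(t)\|_{L^p(\R^d)}\le C(1+|t|)^{-2/p}$ for almost all $t$,
\item[(c)] $\langle g,P_\eps g\rangle=\langle g,Pg\rangle+O(\eps^{1+\beta})$ for some $\beta>0$.
\end{itemize}
\end{lem}

\section{Proof of Theorem~\ref{thm_alt}}

At the endpoint, the balls in the Nonvanishing Theorem have to be replaced by tubes. The following version is proved in the appendix.

\begin{lem}[Nonvanishing on tubes]\label{lem_nonvan}
Let $(f_n)$ be bounded in $L^{p'}$ with $\liminf|\langle f_n,Rf_n\rangle|>0$. Then, along a subsequence, there are $\eps_n\in(0,1]$, $O_n\in O(N)$, $x_n\in\R^N$ and a ball $B$ such that
\[
 \tilde f_n(z):=\eps_n^{-\frac d2-2}f_n\big(x_n+O_nT_{\eps_n}^{-1}z\big)\qquad\text{satisfies}\qquad\inf_n\int_B|\tilde f_n|\dd z>0 .
\]
\end{lem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_alt}}]
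We pass to subsequences without further notice.

\step{1}{A Palais--Smale sequence does not vanish on suitable tubes.}

Ekeland's principle for the quotient in \eqref{eq_S} yields, after normalization, a Palais--Smale sequence $(v_n)$ for $J$ at the level $c$ with $\|v_n\|_{p'}^{p'}\to\frac{2p}{p-2}c$. Let $u_n:=R(Q^{1/p}v_n)$ and $f_n:=Q\cN(u_n)$. Then $|v_n|^{p'-2}v_n-Q^{1/p}u_n\to0$ in $L^p$. Since $\cN:L^p\to L^{p'}$ is Lipschitz on bounded sets, $v_n-Q^{1/p'}\cN(u_n)\to0$ in $L^{p'}$. Hence
\begin{equation}\label{eq_PS}
 u_n-Rf_n\to0\ \text{ in }L^p,\qquad\int_{\R^N}Q|u_n|^p\dd x\to\frac{2p}{p-2}\,c .
\end{equation}
In particular $\langle f_n,Rf_n\rangle$ has a positive limit, so Lemma~\ref{lem_nonvan} applies. With $\tilde u_n(z):=\eps_n^{-d/2}u_n(x_n+O_nT_{\eps_n}^{-1}z)$ and $Q_n(z):=Q(x_n+O_nT_{\eps_n}^{-1}z)$ we have $\tilde f_n=Q_n\cN(\tilde u_n)$, and thus
\begin{equation}\label{eq_nonzero}
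 \inf_n\int_B|\tilde u_n|^{p-1}\dd z>0 .
\end{equation}

\step{2}{If $\inf_n\eps_n>0$, then $J$ has a dual ground state.}

After translations by periods of $Q$, \eqref{eq_nonzero} bounds $\int|u_n|^{p-1}$ from below on a fixed ball. As $-\Delta u_n-u_n=Q^{1/p}v_n$, the sequence $(u_n)$ is bounded in $W^{2,p'}_\loc$, which embeds compactly into $L^p_\loc$. So $u_n\to u\ne0$ in $L^p_\loc$ and $f_n\rightharpoonup Q\cN(u)$ in $L^{p'}$. By \eqref{eq_PS}, $u$ solves \eqref{eq_int}, and $v:=Q^{1/p'}\cN(u)$ is a nontrivial critical point of $J$. Fatou's Lemma gives $J(v)=\frac{p-2}{2p}\int Q|u|^p\le c$.

\medskip

From now on let $\eps_n\to0$. We put $\vartheta_n(z):=t/\eps_n^2$ and
\[
 w_n:=e^{-i\vartheta_n}\tilde u_n\rightharpoonup w\ \text{ in }L^p,\qquad g_n:=e^{-i\vartheta_n}\tilde f_n,\qquad U_n:=2\re(e^{i\vartheta_n}w).
\]
By \eqref{eq_scale} and \eqref{eq_PS}, $w_n-P_{\eps_n}g_n\to0$ in $L^p$.

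\step{3}{We have $\tilde u_n-U_n\to0$ in $L^q_\loc$ for all $q<p$, and $w\ne0$.}

Since $\tilde u_n$ is real, $e^{i\vartheta_n}\chi_K(D+2\eps_n^{-2}e_N)w_n$ is the complex conjugate of $e^{i\vartheta_n}\chi_K(D)w_n$. Lemma~\ref{lem_smooth} therefore gives, for all $K,L\ge1$,
\[
 \limsup_{n\to\infty}\big\|\tilde u_n-2\re\big(e^{i\vartheta_n}\chi_K(D)w_n\big)\big\|_{L^2(B_L(0))}^2\le\frac{CL}K .
\]
For fixed $K$ we have $\chi_K(D)w_n\to\chi_K(D)w$ locally uniformly, and $\chi_K(D)w\to w$ in $L^p$ as $K\to\infty$. This proves the convergence for $q=2$, and the bound in $L^p$ extends it to all $q<p$. Taking $q=p-1$, we infer $w\ne0$ from \eqref{eq_nonzero}.

\step{4}{Conclusion.}

Let $l$ be even, with $|l|\le4$ if $N=3$. The function $Q_ne^{il\vartheta_n}$ has its Fourier support in the set of points $T_{\eps_n}^{-1}(O_n^\top k+le_N)$, $k\in\Sigma\cup\{0\}$. Their lengths are at least $\eps_n^{-1}\big||k|-|l|\big|$. By \eqref{eq_NB} and the discreteness of $\Lambda$, this tends to infinity uniformly in $k$, unless $k=0$ and $l=0$. Hence $Q_ne^{il\vartheta_n}$ converges weakly-$*$ in $L^\infty$, to $q_0$ if $l=0$ and to $0$ otherwise.

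By Step~3, $\tilde f_n-Q_n\cN(U_n)\to0$ in $L^1_\loc$. The two series in \eqref{eq_harm} converge absolutely in $L^{p'}$ and $L^1$, respectively, so we may pass to the limit term by term:
\[
 g_n\rightharpoonup g:=q_0G_1=\mu\cN(w)\ \text{ in }L^{p'},\qquad\int_{\R^N}Q_n|U_n|^p\dd z\to2\mu\|w\|_p^p .
\]
For $\hat\psi\in C_c^\infty$, Lemma~\ref{lem_P} yields $\langle w,\psi\rangle=\lim\langle g_n,P_{\eps_n}\psi\rangle=\langle g,P\psi\rangle$. Thus \eqref{eq_lim} holds. Finally,
\[
 |\tilde u_n|^p\ge|U_n|^p-C|w|^{p-1}|\tilde u_n-U_n|
\]
by convexity, and $|\tilde u_n-U_n|\rightharpoonup0$ in $L^p$ by Step~3. We multiply by $Q_n$, integrate and use \eqref{eq_PS} to get $\frac{2p}{p-2}c\ge2\mu\|w\|_p^p$. By \eqref{eq_limen} this means $J_\infty(g)\le c$.
\end{proof}

\section{Energy levels and Bragg reflection}

This section prepares the comparison of $c$ with the energy of a beam. A wave $f=\eps^{d/2+2}e^{i\kappa\cdot x}\,G\circ T_\eps$ with wave vector $\kappa\in\R^N$ and profile $G\in W^{1,p'}$ has the quadratic energy
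\[
 I_\eps(G,\kappa):=\langle f,Rf\rangle=\pv\int_{\R^N}\frac{\eps^2|\hat G(\zeta)|^2}{|\kappa+T_\eps\zeta|^2-1}\dd\zeta .
\]

\begin{lem}\label{lem_I}
There is $C=C(N)$ such that $|I_\eps(G,\kappa)|\le C\|G\|_{p'}^2$ and, for all $\varrho>0$,
\begin{equation}\label{eq_cut}
 \Big|I_\eps(G,\kappa)-\pv\int_{\R^N}\frac{\eps^2\chi(\eps|\zeta|/\varrho)|\hat G(\zeta)|^2}{|\kappa+T_\eps\zeta|^2-1}\dd\zeta\Big|\le C\frac{\eps^2}{\varrho^2}\|\nabla G\|_{p'}^2 .
\end{equation}
If $\Delta:=\min\{1,||\kappa|-1|\}>0$, then $|I_\eps(G,\kappa)|\le C\eps^2\Delta^{-2}\|G\|_{W^{1,p'}}^2$.
\end{lem}

\begin{proof}
The first bound is the continuity of $R$. The multiplier $(1-\chi(\eps|\zeta|/\varrho))|\zeta|^{-2}$ has a kernel of $L^1$-norm $C\eps^2\varrho^{-2}$. Since $|\zeta|^2|\hat G|^2=\sum_j|\widehat{\partial_jG}|^2$, \eqref{eq_cut} follows from the continuity of $R$ as well. For $\varrho=\Delta/4$, the denominator in \eqref{eq_cut} has modulus at least $\Delta/2$ on the support of the cut-off. It remains to use the embedding $W^{1,p'}\subset L^2$, which holds because $\frac1{p'}-\frac12=\frac1{N+1}<\frac1N$.
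\end{proof}

We now choose the direction of the beam. Let $(k_0,m_0)$ satisfy \eqref{eq_Bragg} and put $\nu:=k_0/|k_0|$. By \eqref{eq_Bragg} there is $\gamma_0\in(0,\frac\pi2)$ with
\[
 \cos\gamma_0=\frac{m_0^2+|k_0|^2-1}{2m_0|k_0|}.
\]
For a unit vector $\omega\perp\nu$ let $\xi_\gamma:=-\nu\cos\gamma+\omega\sin\gamma$. We call $(k,m)$, with $k\in\Lambda$ and $m$ odd, a Bragg pair if $k\in\R\nu\setminus\{0\}$ and $|k+m\xi_{\gamma_0}|=1$. The latter condition reads
\[
 m^2+(k\cdot\nu)^2-2m(k\cdot\nu)\cos\gamma_0=1 .
\]
It does not involve $\omega$ and describes an ellipse. So the set $\cB$ of Bragg pairs is finite, and it contains $(k_0,m_0)$. The same equation forces $m(k\cdot\nu)>0$, whence
\begin{equation}\label{eq_sign}
 b_{km}:=\frac{\mathrm d}{\mathrm d\gamma}\Big|_{\gamma=\gamma_0}|k+m\xi_\gamma|^2=2m(k\cdot\nu)\sin\gamma_0>0\qquad\text{for all }(k,m)\in\cB .
\end{equation}
Thus a slight increase of $\gamma$ moves all these wave vectors to the exterior of the unit sphere, where the symbol of $R$ is positive.

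Let $\cG$ be the set of all pairs $(k,m)$ outside $\cB\cup\{(0,\pm1)\}$, and put
\[
 \Delta_{km}(\gamma):=\min\big\{1,\big||k+m\xi_\gamma|-1\big|\big\}.
\]

\begin{lem}\label{lem_dir}
There are $\omega$ and $c_0>0$ such that $\Delta_{km}(\gamma_0)\ge c_0|m|^{-3}$ for all $(k,m)\in\cG$.
\end{lem}

\begin{proof}
The vector $\omega$ ranges over a sphere of dimension $N-2\ge1$. For $(k,m)\in\cG$, the function $\omega\mapsto|k+m\xi_{\gamma_0}|^2-1$ is affine and not identically zero, so it vanishes only on a null set. For each $m$, only finitely many $k$ satisfy $\Delta_{km}(\gamma_0)<1$. We claim that, for large $|m|$ and $0<\varrho\le1$,
\begin{equation}\label{eq_meas}
 \big|\{\omega:\ \Delta_{km}(\gamma_0)<\varrho\text{ for some }k\in\Lambda\}\big|\le C\sqrt\varrho .
\end{equation}
The Borel--Cantelli Lemma with $\varrho=|m|^{-3}$ then shows that almost every $\omega$ will do.

Let $r:=|m|\sin\gamma_0\ge4$. Every $k$ contributing to \eqref{eq_meas} lies within distance $2$ of the $(N-2)$-sphere of radius $r$ traced out by $-m\xi_{\gamma_0}$. There are at most $Cr^{N-2}$ such $k$, and their components $k_\perp$ orthogonal to $\nu$ satisfy $|k_\perp|\ge r/2$. If $\varphi$ is the angle between $k_\perp$ and $-m\omega$, then
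\[
 |k+m\xi_{\gamma_0}|^2=(k\cdot\nu-m\cos\gamma_0)^2+(r-|k_\perp|)^2+4r|k_\perp|\sin^2\frac\varphi2 .
\]
So $\Delta_{km}(\gamma_0)<\varrho$ confines $\varphi$ to a subinterval of $[0,C/r]$ of length at most $C\sqrt\varrho/r$. The corresponding $\omega$ form a set of measure at most $Cr^{2-N}\sqrt\varrho$, and summation over $k$ gives \eqref{eq_meas}.
\end{proof}

\section{Proof of Theorems~\ref{thm_strict} and~\ref{thm_main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_strict}}]
Let $(w,g)$ be a nontrivial solution of \eqref{eq_lim} and $X_0:=2\mu\|w\|_p^p$. By \eqref{eq_S} and \eqref{eq_limen}, we have to show
\begin{equation}\label{eq_goal}
 X_0<S\,X_0^{2/p'} .
\end{equation}
Lemma~\ref{lem_reg}~(a) and the chain rule show that the profiles in \eqref{eq_harm} satisfy, for odd $m$,
\begin{equation}\label{eq_prof}
 \|G_m\|_{p'}+\|H_{m-1}\|_1\le C|m|^{-p},\qquad\|\nabla G_m\|_{p'}+\|\nabla H_{m-1}\|_1\le C|m|^{1-p}.
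\end{equation}
With $\beta$ from Lemma~\ref{lem_reg}~(c), we fix $\beta'\in(0,\beta)$ such that $(1-\beta')\frac p2>1+\beta'$ and put $\delta:=\eps^{1-\beta'}$. Then, as $\eps\to0$,
\begin{equation}\label{eq_orders}
 \eps=o(\delta),\qquad\eps^2\le\delta^{p/2},\qquad\eps^{1+\beta}+\delta^{p/2}=o(\eps^2/\delta).
\end{equation}
We take $\omega$ from Lemma~\ref{lem_dir} and choose $O_\gamma\in O(N)$, smooth in $\gamma$, with $O_\gamma e_N=\xi_\gamma$. In what follows $\gamma=\gamma_0+\delta\alpha$, and all estimates are uniform in $\alpha\in[1,2]$.

\step{1}{The test functions.}

The constant $S$ does not change if $Q$ is replaced by $\widetilde Q:=Q(x_0+O_\gamma\,\cdot\,)$. Following Proposition~\ref{prop_leg}, we test it with
\[
 v:=\widetilde Q^{1/p'}\cN(U),\qquad U(x):=2\eps^{d/2}\re\big(e^{i(\theta+x_N)}w(T_\eps x)\big).
\]
With $f:=\widetilde Q\cN(U)$, $X:=\int\widetilde Q|U|^p$ and $Y:=\langle f,Rf\rangle$, this gives $Y\le SX^{2/p'}$. We average over $(x_0,\theta)$ and obtain from Jensen's inequality
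\begin{equation}\label{eq_mean}
 \E Y\le S\,(\E X^2)^{1/p'} .
\end{equation}
The map $(x_0,\theta)\mapsto f\in L^{p'}$ is continuous and periodic, and its Fourier coefficients are the waves $q_k\,\eps^{d/2+2}e^{i(O_\gamma^\top k+me_N)\cdot x}\,G_m\circ T_\eps$. Approximating it by its Fej\'er means, we find
\begin{equation}\label{eq_Y}
 \E Y=\sum_{k\in\Lambda}\sum_{m\text{ odd}}|q_k|^2\,I_\eps\big(G_m,O_\gamma^\top k+me_N\big).
\end{equation}
The series converges absolutely by Lemma~\ref{lem_I} and \eqref{eq_prof}. Since $q_0G_1=g$ and $G_{-1}=\overline{G_1}$, Lemma~\ref{lem_reg}~(c) shows that the pairs $(0,\pm1)$ contribute
\begin{equation}\label{eq_mainterm}
 2\langle g,P_\eps g\rangle=X_0+O(\eps^{1+\beta}).
\end{equation}

\step{2}{The pairs in $\cG$ contribute $O(\delta^{p/2})$ to \eqref{eq_Y}.}

We have $|O_\gamma^\top k+me_N|=|k+m\xi_\gamma|$. By Lemma~\ref{lem_I} and \eqref{eq_prof} it therefore suffices to prove
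\begin{equation}\label{eq_sum}
 \sum_{(k,m)\in\cG}|q_k|^2|m|^{-2p}\min\Big\{1,\frac{\eps|m|}{\Delta_{km}(\gamma)}\Big\}^2\le C\delta^{p/2}.
\end{equation}
If $\big||k|-|m|\big|\ge2$, then $\Delta_{km}(\gamma)=1$, and these terms add up to $O(\eps^2)$. For each $k$, at most four values of $m$ remain. We have $|\Delta_{km}(\gamma)-\Delta_{km}(\gamma_0)|\le2\delta|m|$. Distinguishing whether or not $\Delta_{km}(\gamma_0)\ge4\delta|m|$, we deduce
\[
 \min\Big\{1,\frac{\eps|m|}{\Delta_{km}(\gamma)}\Big\}^2\le\min\Big\{1,\frac{4\delta|m|}{\Delta_{km}(\gamma_0)}\Big\}^2\le C\big(\delta|m|^4\big)^{p/2},
\]
where we used Lemma~\ref{lem_dir} and $p\le4$. Each remaining term is thus at most $C|q_k|^2\delta^{p/2}$, and \eqref{eq_sum} follows from $\sum_k|q_k|^2<\infty$.

\step{3}{We have $\E X^2=X_0^2+O(\delta^{p/2})$.}

As a function of $(x_0,\theta)$, $X$ has the Fourier coefficients
\[
 q_k\int_{\R^N}e^{i\,T_\eps^{-1}(O_\gamma^\top k+le_N)\cdot z}H_l(z)\dd z,\qquad k\in\Lambda,\ l\text{ even}.
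\]
The one with $(k,l)=(0,0)$ equals $X_0$. For the others we write $l=m-1$. By \eqref{eq_prof} and an integration by parts, they are bounded by
\[
 C|q_k||m|^{-p}\min\Big\{1,\frac{\eps|m|}{|k+l\xi_\gamma|}\Big\}.
\]
The triangle inequality gives $|k+l\xi_\gamma|\ge\Delta_{km}(\gamma)$, so the pairs in $\cG$ are covered by \eqref{eq_sum}. For the finitely many $(k,m)\in\cB\cup\{(0,-1)\}$ we have $k+l\xi_{\gamma_0}\ne0$, because $\xi_{\gamma_0}\notin\R\nu$. These coefficients are $O(\eps)$. Parseval's identity yields the claim.

\step{4}{The Bragg pairs gain the order $\eps^2/\delta$.}

Fix $\rho\in C_c^\infty((1,2))$ with $\rho\ge0$ and $\int\rho=1$. We claim that, for $(k,m)\in\cB$,
\begin{equation}\label{eq_gain}
 \frac\delta{\eps^2}\int\rho(\alpha)\,I_\eps\big(G_m,O_\gamma^\top k+me_N\big)\dd\alpha\to\frac{\|G_m\|_2^2}{b_{km}}\int\frac{\rho(\alpha)}\alpha\dd\alpha\qquad\text{as }\eps\to0 .
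\end{equation}
The smooth function $\Psi(\gamma,\xi):=|O_\gamma^\top k+me_N+\xi|^2-1$ satisfies $\Psi(\gamma_0,0)=0$ and $\partial_\gamma\Psi(\gamma_0,0)=b_{km}$. We fix $\varrho>0$ such that $\partial_\gamma\Psi\ge b_{km}/2$ whenever $|\gamma-\gamma_0|,|\xi|\le2\varrho$, and put $\Phi_{\eps,\zeta}(\alpha):=\delta^{-1}\Psi(\gamma_0+\delta\alpha,T_\eps\zeta)$. If $\eps$ is small and $\eps|\zeta|\le2\varrho$, then $\Phi_{\eps,\zeta}'\ge b_{km}/2$ and $|\Phi_{\eps,\zeta}'|+|\Phi_{\eps,\zeta}''|\le C$ on $[1,2]$. The substitution $s=\Phi_{\eps,\zeta}(\alpha)$ gives
\[
 \int\rho(\alpha)\frac{\Phi_{\eps,\zeta}(\alpha)}{\Phi_{\eps,\zeta}(\alpha)^2+\varsigma^2}\dd\alpha=\int\tilde\rho(s)\frac{s}{s^2+\varsigma^2}\dd s
\]
with $\|\tilde\rho\|_1=1$ and $\|\tilde\rho'\|_\infty\le C$. This is bounded uniformly in $\eps$, $\zeta$ and $\varsigma>0$. We may therefore interchange the integrations, and by \eqref{eq_cut} the left-hand side of \eqref{eq_gain} equals
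\[
 \int_{\R^N}\chi\Big(\frac{\eps|\zeta|}\varrho\Big)|\hat G_m(\zeta)|^2\Big(\pv\int\frac{\rho(\alpha)}{\Phi_{\eps,\zeta}(\alpha)}\dd\alpha\Big)\dd\zeta+O(\delta).
\]
For fixed $\zeta$ we have $\Phi_{\eps,\zeta}(\alpha)\to b_{km}\alpha$ uniformly on $[1,2]$, because $\eps=o(\delta)$. Since $G_m\in L^2$, dominated convergence proves \eqref{eq_gain}.

\step{5}{Conclusion.}

We integrate \eqref{eq_mean} against $\rho(\alpha)\dd\alpha$. By \eqref{eq_orders}, \eqref{eq_Y}, \eqref{eq_mainterm} and Steps~2--4,
\[
 X_0+\frac{\eps^2}\delta\Big(\sum_{(k,m)\in\cB}\frac{|q_k|^2\|G_m\|_2^2}{b_{km}}\int\frac{\rho(\alpha)}\alpha\dd\alpha+o(1)\Big)\le S\,X_0^{2/p'} .
\]
All terms of the sum are nonnegative by \eqref{eq_sign}. The term $(k_0,m_0)$ is positive, since $q_{k_0}\ne0$, $a_{m_0}\neq0$ and $w\ne0$. For small $\eps$ we obtain \eqref{eq_goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_main}}]
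In the original variables, $|k|^2\in4\pi^2\N$ for $k\in\Sigma$. So the conditions on $\lambda$ imply \eqref{eq_NB}. As $Q$ is nonconstant, $\Sigma$ has a shortest element $k$. The number $|k|/\sqrt\lambda$ is not an even integer, and in case~(b) it is smaller than $4$. Hence \eqref{eq_Bragg} holds, and Theorem~\ref{thm_strict} excludes the second alternative in Theorem~\ref{thm_alt}. By Lemma~4.3 in \cite{EW}, every solution of \eqref{eq_int} is a strong solution of \eqref{eq_nlh} with the stated regularity.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
Only constant $Q$ remains. In this case radial solutions are known, see Remark~3 in \cite{MS}. We include a short argument. Steps~1 and~2 in the proof of Theorem~\ref{thm_alt}, carried out with the supremum in \eqref{eq_S} taken over radial functions, give a nontrivial solution unless $\eps_n\to0$. In the latter case let $B_n:=x_n+O_nT_{\eps_n}^{-1}B$, and let $s_n$ be the spherical mean of $\mathbf 1_{B_n}$. As $B_n$ lies in a slab of width $C/\eps_n$, we have $s_n(x)\le\min\{1,C/(\eps_n|x|)\}$. All but a fraction $O(\eps_n^{1/2})$ of $B_n$ lies in $\{|x|\ge\eps_n^{-3/2}\}$. Hence $\|s_n\|_p^p=\int_{B_n}s_n^{p-1}=o(|B_n|)$. Since $f_n$ is radial, we get $\int_B|\tilde f_n|\le\eps_n^{d/2}\|f_n\|_{p'}\|s_n\|_p\to0$, a contradiction.
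\end{proof}

\section{Appendix}

We first record two standard facts. Let $\phi_\eps(\eta):=\eps^{-2}(1-\sqrt{1-\eps^2|\eta|^2})$ and $\phi_0(\eta):=\frac12|\eta|^2$. Suppose that $A$ varies in a bounded subset of $C_c^\infty(\R^d)$, that $0\le\eps\le1$, and that $\eps|\eta|\le\varrho<1$ on the support of $A$. The Hessian of $\phi_\eps$ dominates the identity, so the method of stationary phase (Chapter~VIII of \cite{St}) gives the uniform bound
\begin{equation}\label{eq_stat}
 \Big|\int_{\R^d}e^{i(y\cdot\eta-t\phi_\eps(\eta))}A(\eta)\dd\eta\Big|\le C(1+|z|)^{-\frac d2}.
\end{equation}
The right-hand side belongs to $L^p(\R^N)$, as $pd/2=N+1$.

Next, fix a coordinate $x_j$ and let $f^\sharp(x_j,\eta)$ be the Fourier transform of a Schwartz function $f$ in the other $d$ coordinates. For $|\eta|<1$ and $\varpi:=\sqrt{1-|\eta|^2}$,
\begin{equation}\label{eq_1d}
 (Rf)^\sharp(x_j,\eta)=-\int_\R\frac{\sin(\varpi|x_j-s|)}{2\varpi}\,f^\sharp(s,\eta)\dd s .
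\end{equation}
The surface measure on the hemispheres $\xi_j=\pm\varpi$ is $\mathrm d\eta/\varpi$. Hence, for every interval $I$,
\begin{equation}\label{eq_hemi}
 \sum_\pm\int_{|\eta|<1}\Big|\int_Ie^{\mp is\varpi}f^\sharp(s,\eta)\dd s\Big|^2\frac{\mathrm d\eta}\varpi=2\pi\,\big\|(\mathbf 1_{\{x_j\in I\}}f)^\wedge\big\|_{L^2(\Sph)}^2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem_smooth}}
This is a form of Kato's smoothing effect. Let $g$ be a Schwartz function, $f:=\eps^{d/2+2}e^{ix_N}g\circ T_\eps$ and $\vartheta:=K\eps$. We use two estimates. First,
\begin{equation}\label{eq_off}
 \int_{||\xi|^2-1|\ge\vartheta^2/2}\frac{|\hat f(\xi)|^2}{(|\xi|^2-1)^2}\dd\xi\le\frac C{\vartheta^2}\|f\|_{p'}^2 .
\end{equation}
For $\frac12\le|\xi|\le2$ this follows from \eqref{eq_ST} on each sphere. Elsewhere it follows from the inequalities of H\"older and Hausdorff--Young, since $(1+|\xi|)^{-2}\in L^{N+1}$. Second, we split the integral in \eqref{eq_1d} at $s=x_j$ and use \eqref{eq_hemi} and \eqref{eq_ST} to get
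\begin{equation}\label{eq_kato}
 \sup_{x_j}\int_{1-|\eta|^2\ge\vartheta^2/2}|(Rf)^\sharp(x_j,\eta)|^2\dd\eta\le\frac C\vartheta\|f\|_{p'}^2 .
\end{equation}
Both estimates hold for every Schwartz function $f$.

In the variable $x$, the multiplier in the lemma becomes $m_0+m_1+\dots+m_d$, where
\begin{align*}
 m_0(\xi)&:=\Big(1-\chi\Big(\frac{\xi_N-1}{4N\vartheta^2}\Big)-\chi\Big(\frac{\xi_N+1}{4N\vartheta^2}\Big)\Big)\prod_{i\le d}\chi\Big(\frac{\xi_i}\vartheta\Big),\\
 m_j(\xi)&:=\Big(1-\chi\Big(\frac{\xi_j}\vartheta\Big)\Big)\prod_{i<j}\chi\Big(\frac{\xi_i}\vartheta\Big)\qquad(1\le j\le d).
\end{align*}
The functions $f_j:=m_j(D)f$ satisfy $\|f_j\|_{p'}\le C\|g\|_{p'}$. On the support of $m_0$ we have $||\xi|^2-1|\ge4N\vartheta^2-4d\vartheta^2$, so \eqref{eq_off} bounds $\|Rf_0\|_2$. For $j\ge1$ we split $(Rf_j)^\sharp$, formed with respect to $x_j$, according to whether $1-|\eta|^2\ge\vartheta^2/2$ or not. The first part is estimated by \eqref{eq_kato}, integrated over $|x_j|\le L/\eps$. On the Fourier support of the second part, $|\xi|^2-1=\xi_j^2-(1-|\eta|^2)\ge\vartheta^2/2$, and \eqref{eq_off} applies. Altogether
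\[
 \Big\|\sum_{j=0}^dRf_j\Big\|_{L^2(\{|x'|\le L/\eps\})}^2\le C\Big(\frac L{\eps\vartheta}+\frac1{\vartheta^2}\Big)\|g\|_{p'}^2\le\frac{CL}{\eps^2K}\|g\|_{p'}^2 .
\]
By \eqref{eq_scale}, the left-hand side is $\eps^{-2}$ times the quantity to be estimated. \qed

\subsection{Proof of Lemma~\ref{lem_P}}
For small $\eps$ we have, on the support of $\hat\psi$,
\[
 2\tau+|\eta|^2+\eps^2\tau^2=(\tau+\phi_\eps(\eta))\big(2+\eps^2(\tau-\phi_\eps(\eta))\big).
\]
Hence $P_\eps\psi(y,t)$ is an integral as in \eqref{eq_stat} with the amplitude
\[
 A_{\eps,t}(\eta)=(2\pi)^{-\frac N2}\,\pv\int_\R\frac{e^{its}}s\cdot\frac{\hat\psi(\eta,s-\phi_\eps(\eta))}{2+\eps^2(s-2\phi_\eps(\eta))}\dd s .
\]
The Fourier transform of $\pv\,1/s$ is bounded. So these amplitudes are bounded in $C_c^\infty$ uniformly in $t$ and $\eps$, and they tend to $A_{0,t}$ as $\eps\to0$. The first assertion follows from \eqref{eq_stat} by dominated convergence.

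We now take $g=\psi$ in Lemma~\ref{lem_smooth} and let $\eps\to0$. The last cut-off there annihilates $P_\eps\psi$ for small $\eps$, and we obtain
\[
 \|(1-\chi_K(D))P\psi\|_{L^2(B_L(0))}^2\le\frac{CL}K\|\psi\|_{p'}^2 .
\]
This extends to all $\psi\in L^{p'}$ by density. Since $\chi_K(D):L^p\to L^2(B_L(0))$ is compact, the second assertion follows. \qed

\subsection{Proof of Lemma~\ref{lem_reg}}
(a) For $V\in L^{p/(p-2)}$, the operator $\varphi\mapsto P(V\varphi)$ is compact on $L^p$. Indeed, by approximation we may take $V$ bounded with compact support, and then the adjoint is compact by Lemma~\ref{lem_P}.

Let $(\pi_s)_{s\in\R}$ be the group of translations in one coordinate, or the group of Galilean boosts $\pi_sw(y,t)=e^{isy_j-is^2t/2}w(y-ste_j,t)$. These are strongly continuous groups of isometries of $L^p$ and $L^{p'}$ which commute with $P$ and $\cN$. So $w_s:=\pi_sw-w$ satisfies
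\[
 w_s=\mu P(V_sw_s),\qquad V_s:=\int_0^1D\cN(w+rw_s)\dd r,
\]
and the real-linear maps $V_s$ tend to $V_0=D\cN(w)$ in $L^{p/(p-2)}$ as $s\to0$. Suppose that $\|w_s\|_p/|s|\to\infty$ along a sequence $s\to0$. As $w_s/s$ converges in the sense of distributions, the unit vectors $\varphi_s:=w_s/\|w_s\|_p$ tend weakly to zero. By compactness, $\varphi_s=\mu P(V_0\varphi_s)+o(1)\to0$ in norm, which is absurd. Therefore $\|w_s\|_p\le C|s|$ for small $s$, and hence $\|\pi_sg-g\|_{p'}\le C|s|$. For the translations this is assertion~(a).

\medskip

(b) By \eqref{eq_Str} we also have $\|w_s\|_{L^\infty_tL^2_y}\le C|s|$. Thus $w$, $\nabla_yw$ and $(y+it\nabla_y)w$ belong to $L_t^\infty L_y^2$. As in the usual decay argument (Chapter~7 of \cite{Caz}), we apply the Gagliardo--Nirenberg inequality $\|\varphi\|_p\le C\|\varphi\|_2^{1-2/p}\|\nabla\varphi\|_2^{2/p}$ on $\R^d$ to $w(t)$ and to $e^{-i|y|^2/(2t)}w(t)$. The gradient of the latter function has modulus $|t|^{-1}|(y+it\nabla_y)w|$, and (b) follows.

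\medskip

(c) For $\varphi\in L^{p'}(\R^N)$ let $A_\varphi(t):=\int_\R\|\varphi(s)\|_{p'}\|\varphi(s+t)\|_{p'}\dd s$, with norms taken in $y$. By (b) we have $\|g(t)\|_{p'}\le C(1+|t|)^{-2/p'}$, and hence $A_g(t)\le C(1+|t|)^{-2/p'}$. Moreover,
\[
 \|\partial_tg(t)\|_{p'}\le C(1+|t|)^{-\frac{2(p-2)}p}\|\partial_tw(t)\|_p .
\]
Since $\frac1p+\frac{2(p-2)}p>\frac1{p'}$, this function lies in $L^r(\R)$ for some $r\in(1,p')$. By Young's inequality, $A_{\partial_tg}\in L^{q}(\R)$ with $\frac1q=\frac2r-1$. We set
\[
 \beta:=\frac1{17}\Big(\frac2r-\frac2{p'}\Big),\qquad M:=\eps^{-\frac12-\beta},\qquad s_0:=\eps^{-1-4\beta}.
\]

The multiplier $(1-\chi(\tau/M))\tau^{-2}$ has a kernel of $L^1$-norm $CM^{-2}$. So inserting the factor $\chi(\tau/M)$ changes $\langle g,P_\eps g\rangle$ and $\langle g,Pg\rangle$ by at most $CM^{-2}\|\partial_tg\|_{p'}^2=O(\eps^{1+2\beta})$. In view of $\frac a{a^2+\varsigma^2}=\frac1{2i}\int_\R\sgn(s)e^{-\varsigma|s|+isa}\dd s$, it remains to show that
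\begin{equation}\label{eq_W}
 \int_\R|W_1(s)-W_0(s)|\dd s\le C\eps^{1+\beta},
\end{equation}
where
\[
 W_\vartheta(s):=\int_{\R^N}\chi\Big(\frac\tau M\Big)e^{is(2\tau+|\eta|^2+\vartheta\eps^2\tau^2)}|\hat g(\zeta)|^2\dd\zeta\qquad(0\le\vartheta\le1).
\]
The multiplier $e^{is(2\tau+|\eta|^2)}$ acts as $e^{-is\Delta_y}$ combined with a shift by $2s$ in $t$. Let $k_s$ be the convolution kernel, in $t$, of $\chi(\tau/M)e^{is\eps^2\tau^2}$. By \eqref{eq_Str} and $\tau^2|\hat g|^2=|\widehat{\partial_tg}|^2$,
\begin{equation}\label{eq_Wb}
\begin{aligned}
 |W_\vartheta(s)|&\le C|s|^{-\frac2p}\,\big(|k_{\vartheta s}|*A_g\big)(2s),\\
 |\partial_\vartheta W_\vartheta(s)|&\le C\eps^2|s|^{1-\frac2p}\,\big(|k_{\vartheta s}|*A_{\partial_tg}\big)(2s).
\end{aligned}
\end{equation}
With $B_s:=1+|s|\eps^2M^2$, the kernels satisfy
\begin{gather*}
 \|k_{\vartheta s}\|_1\le CB_s^{1/2},\qquad|k_{\vartheta s}(t)|\le\frac{CB_s^2M}{(1+M|t|)^2},\\
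 |k_{\vartheta s}(t)|\le\frac{CM}{(M|t|)^3}\quad\text{if }M|t|\ge8B_s .
\end{gather*}
The first bound follows from $\|k\|_1^2\le C\|k\|_2\|tk\|_2$ and Plancherel's Theorem, the second from two integrations by parts, and the third from nonstationary phase.

For $|s|\ge1$ and small $\eps$ we have $M|s|\ge8B_s$. We split the first convolution in \eqref{eq_Wb} at $|t|=|s|$ and find $|W_\vartheta(s)|\le CB_s^{1/2}s^{-2}$. So the region $|s|>s_0$ contributes to \eqref{eq_W} at most
\[
 C\big(s_0^{-1}+\eps Ms_0^{-1/2}\big)\le C\eps^{1+\beta}.
\]
For $|s|\le s_0$ we have $B_s\le2\eps^{-6\beta}$, so all the kernels $k_{\vartheta s}$ are dominated by one function of $L^1$-norm $C\eps^{-12\beta}$. By the second line of \eqref{eq_Wb} and the inequalities of Young and H\"older, this region contributes at most
\[
 C\eps^{2-12\beta}s_0^{2-\frac2p-\frac1q}=C\eps^{2-12\beta}s_0^{1-17\beta}\le C\eps^{1+\beta}.
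\]
This proves \eqref{eq_W}. \qed

\subsection{Proof of Lemma~\ref{lem_nonvan}}
We need the compactness result which Frank, Lieb and Sabin deduce from their refined Stein--Tomas inequality, see Definition~2.3 and Section~5.1 in \cite{FLS}. We state it with the nonzero weak limit tested against a function $\psi$. For $\psi\in C_c^\infty(\R^d)$ and $\xi\in\Sph$, let $\psi_\eps(\xi):=\eps^{-d/2}\xi_N^{-N/2}\psi(\xi'/(\eps\xi_N))$ if $\xi_N>0$, and $\psi_\eps(\xi):=0$ otherwise.

\begin{thm}[\cite{FLS}]\label{thm_FLS}
Let $(\varphi_n)$ be bounded in $L^2(\Sph)$, and suppose that the inverse Fourier transforms of $\varphi_n\,\mathrm d\sigma$ do not tend to zero in $L^p(\R^N)$. Then there are $\psi\in C_c^\infty(\R^d)$, $\eps_n\in(0,1]$, $O_n\in O(N)$ and $x_n\in\R^N$ with
\[
 \limsup_{n\to\infty}\Big|\int_{\Sph}e^{ix_n\cdot O_n\xi}\,\varphi_n(O_n\xi)\,\psi_{\eps_n}(\xi)\dd\sigma(\xi)\Big|>0 .
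\]
\end{thm}

We define
\[
 \cM(f):=\sup_{0<\eps\le1,\ O\in O(N),\ x_0\in\R^N}\ \int_{\R^N}\eps^{-\frac d2-2}\big|f(x_0+OT_\eps^{-1}z)\big|\,(1+|z|)^{-\frac d2}\dd z .
\]
The weight lies in $L^p$. So $\cM(f)\le C\|f\|_{p'}$, and on bounded subsets of $L^{p'}$ the exterior of a large ball contributes uniformly little. It therefore suffices to prove that $\cM(f_n)\to0$ implies $\langle f_n,Rf_n\rangle\to0$. We may assume that the $f_n$ are Schwartz functions. Note that $\cM(\mathbf 1_Ef)\le\cM(f)$ and $\cM(k*f)\le\|k\|_1\cM(f)$.

\step{1}{If $(F_n)$ is bounded in $L^{p'}$ and $\cM(F_n)\to0$, then $\|\hat F_n\|_{L^2(\Sph)}\to0$.}

Let $\varphi_n:=\hat F_n|_{\Sph}$. Then $\|\varphi_n\|_2^2\le\|F_n\|_{p'}\|(\varphi_n\mathrm d\sigma)^\vee\|_p$, so Theorem~\ref{thm_FLS} applies if the claim fails. The integral in that theorem equals
\[
 (2\pi)^{-\frac N2}\int_{\R^N}F_n(x_n+O_nx)\int_{\Sph}e^{-ix\cdot\xi}\psi_{\eps_n}(\xi)\dd\sigma(\xi)\dd x .
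\]
After the substitution $\xi'=\eps_n\eta$, \eqref{eq_stat} bounds the inner integral by $C\eps_n^{d/2}(1+|T_{\eps_n}x|)^{-d/2}$. So the whole expression is $O(\cM(F_n))$, a contradiction.

\step{2}{Frequencies near the sphere.}

We choose real functions $m_1,\dots,m_N\in C_c^\infty(\R^N)$ with $\sum_jm_j^2=1$ near $\Sph$ such that $\sum_{i\ne j}\xi_i^2<1$ on the support of $m_j$. Fix $j$ and let $F_n:=m_j(D)f_n$. By Step~1,
\[
 \delta_n:=\sup_{I}\big\|(\mathbf 1_{\{x_j\in I\}}F_n)^\wedge\big\|_{L^2(\Sph)}\to0,
\]
where the supremum runs over all intervals. By \eqref{eq_1d},
\[
 \langle F_n,RF_n\rangle=-\re\iint_{s<s'}\int_{|\eta|<1}\sin(\varpi(s'-s))\,F_n^\sharp(s',\eta)\overline{F_n^\sharp(s,\eta)}\,\frac{\mathrm d\eta}\varpi\dd s\dd s' .
\]
We use the decomposition of Christ and Kiselev \cite{CK}. We bisect $\R$ repeatedly so that each interval $I$ of generation $l$ satisfies $\|\mathbf 1_{\{x_j\in I\}}F_n\|_{p'}^{p'}=2^{-l}\|F_n\|_{p'}^{p'}$. Up to a set that does not contribute, $\{s<s'\}$ is the disjoint union of the products of sibling intervals, and generation $l\ge1$ has $2^{l-1}$ such products. On each of them we expand the sine into exponentials and apply the Cauchy--Schwarz inequality, \eqref{eq_hemi} and \eqref{eq_ST}. Since $p'<2$, this gives
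\[
 |\langle F_n,RF_n\rangle|\le C\sum_{l\ge1}2^l\min\big\{2^{-2l/p'},\delta_n^2\big\}\to0 .
\]

\step{3}{The remaining frequencies.}

The function $(1-\sum_jm_j^2)/(|\xi|^2-1)$ is a smooth symbol of order $-2$. Its kernel $k$ decays rapidly and is $O(|x|^{2-N})$ at the origin. Hence $k\in L^{p/2}$, and $\|k*f\|_p\le\|k\|_{p/2}\|f\|_{p'}$. If $\tilde k$ is bounded with compact support, then $\|\tilde k*f_n\|_\infty\le C\cM(f_n)\to0$ while $\|\tilde k*f_n\|_{p'}$ stays bounded, so $\|\tilde k*f_n\|_p\to0$. Approximating $k$ by such kernels, we get $\langle f_n,k*f_n\rangle\to0$. Together with Step~2 this yields $\langle f_n,Rf_n\rangle\to0$. \qed

\end{document}
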